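# What permutation-invariant tests can detect

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X_1,\dots,X_n$ be independent with arbitrary laws. We determine how well permutation-invariant tests can distinguish them from an i.i.d. sample. The Bhattacharyya, Kullback–Leibler and order-2 Rényi divergences between the shuffled sample and the nearest mixture of i.i.d. laws all agree, up to universal constants, with the value of one explicit log-determinant program. This holds for every $n$, with no assumptions on the laws. It gives necessary and sufficient conditions for all invariant tests to be asymptotically powerless, and for some invariant test to be consistent. We also find the exact limiting power in the critical regime under a negligibility condition, and prove a new inequality for permanents.

## 1. The problem and previous results

Let $n\ge2$, and let $P_1,\dots,P_n$ be probability measures on a measurable space. Put
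$$\bar P=\frac1n\sum_iP_i,\qquad \mathbb P=\frac1{n!}\sum_{\sigma}P_{\sigma(1)}\otimes\dots\otimes P_{\sigma(n)},$$
where $\sigma$ runs over all permutations. Let $\mathbb P_k$ be the law of the first $k$ coordinates under $\mathbb P$.

A permutation-invariant test has the same power under $\bigotimes_iP_i$ as under $\mathbb P$. Symmetrizing an arbitrary test changes neither its power under $\mathbb P$ nor its size under an i.i.d. law $Q^n$. So studying invariant tests is the same as testing i.i.d. laws against $\mathbb P$.

Write $\rho(P,Q)=\int\sqrt{dP\,dQ}$, $H^2=2-2\rho$ and $D_{1/2}=-2\log\rho$. Let $D_1$ be relative entropy and $D_2=\log(1+\chi^2)$. Then $H^2\le D_{1/2}\le D_1\le D_2$. The letters $c,C$ denote positive universal constants.

The *overlap matrix*
$$A_{ij}=\frac1n\int\frac{dP_i\,dP_j}{d\bar P}$$
is doubly stochastic and positive semidefinite, with eigenvalues $1=\lambda_1\ge\dots\ge\lambda_n\ge0$. Set
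$$J=\tfrac1n\mathbf 1\mathbf 1^{\top},\qquad B=A-J,\qquad S=\operatorname{tr}B^2=\sum_{i\ge2}\lambda_i^2 .$$

**Previous results.**

* Lockhart [L], following Čibisov [C], proved that invariant tests are asymptotically powerless in regular one-parameter models when the parameter vector satisfies $\|m-\bar m\|=O(1)$. He asked how far this extends, and what the power is at more distant alternatives.
* Han and Niles-Weed [HN1] proved $1+\chi^2(\mathbb P\|\bar P^n)=\frac{n^n}{n!}\operatorname{per}A\le\prod_{i\ge2}(1-\lambda_i)^{-1}$. This bound diverges with $\operatorname{tr}B$.
* In [HN2] they sharpened it when $\operatorname{tr}B$ is small, and proved $\chi^2(\mathbb P\|\bar P^n)\le\sum_{\ell=2}^n(8e^2\sqrt S)^\ell$. This stays bounded only for $S<(8e^2)^{-2}$.
* Liang and Han [LH] obtained nearly matching bounds for the worst case over several families of laws. They showed that $\prod_{i\ge2}(1-\lambda_i^2)^{-1/2}$ is a lower bound for the supremum of $1+\chi^2$ over all sample sizes.
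* The same product is McCullagh's asymptotic formula [M] for $\frac{n^n}{n!}\operatorname{per}A$ when the entries of $A$ are of order $1/n$. See also [Li].

The general lower bounds above concern the worst case of $\chi^2$. They do not show that any test has power against a given alternative.

## 2. New results

Define
$$\Psi=\max\Big\{\log\det(I+G)-\operatorname{tr}[(I-B)G]\ :\ G\succeq0,\ \ G_{ii}\le1\text{ for all }i\Big\}.$$
Let $\psi(x)=-\log(1-x)-x$. Taking $G=B$ gives the lower bound below, and dropping the diagonal constraints gives the upper bound:
$$S/2\le\Psi\le\sum_{i\ge2}\psi(\lambda_i).\tag{1}$$
In particular $\Psi$ has the order of $S$ when $\lambda_2$ is bounded away from 1.

**Theorem 1.** For all $n\ge2$ and all $P_1,\dots,P_n$,
$$c\,\Psi\le\inf_{\mathbb M}D_{1/2}(\mathbb P\|\mathbb M)\le D_2(\mathbb P\|\bar P^n)\le C\,\Psi,$$
where $\mathbb M$ ranges over all mixtures of i.i.d. laws. For $2\le k\le n/2$, the same inequalities hold for $\mathbb P_k$ and $\bar P^k$ with $k^2S/n^2$ in place of $\Psi$.

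No function of the eigenvalues alone can replace $\Psi$. Suppose each $P_i$ is one of two point masses. Then $B$ has a single nonzero eigenvalue, equal to 1. But the divergences are at most 1 if one mass occurs once, and are asymptotic to $\frac12\log n$ if the two occur equally often.

Theorem 1 gives a dichotomy of Kakutani type for every triangular array. If $\Psi$ is bounded, $\mathbb P$ is contiguous to $\bar P^n$. If $\Psi\to\infty$, it is asymptotically singular to every i.i.d. mixture. The statement about $\mathbb P_k$ is a finite de Finetti theorem, in the sense of [DF], that is sharp for each individual population.

For a null law $Q$, define
$$h=nH^2(\bar P,Q),\qquad \omega=\min_i\inf_E\{P_i(E^c)+nQ(E)\}.$$
In asymptotic statements all objects may depend on $n$. A sequence of tests is *consistent* if both error probabilities tend to zero.

**Theorem 2.**

(a) For every $Q$,
$$c\min(1,h+S)\le H^2(\mathbb P,Q^n)\le C\min(1,h+S).$$
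Hence power minus size tends to zero uniformly over invariant tests of $Q^n$ if and only if $h+S\to0$.

(b) A consistent invariant test of $Q^n$ against $\bigotimes_iP_i$ exists if and only if $h+\Psi+1/\omega\to\infty$.

(c) Let the null hypothesis consist of all i.i.d. laws, and let $0<\alpha\le\frac12$. The largest power $\beta$ of an invariant level-$\alpha$ test satisfies
$$1-(1-\alpha)e^{-c\alpha\Psi}\le\beta\le\alpha+\sqrt{\alpha(e^{C\Psi}-1)}.$$

The three terms in (b) correspond to a change in the average law, to reduced fluctuations of the empirical measure, and to a single outlier.

**Theorem 3.** Suppose that $\sup_nS<\infty$, $\sup_n\lambda_2<1$, and $\max_i\|dP_i/d\bar P\|_\infty=o(n)$. Fix $\alpha\in(0,1)$. Up to $o(1)$, the best invariant level-$\alpha$ test of $\bar P^n$ has the same power as the best level-$\alpha$ test of $N(0,I)$ against $N(0,I-B)$. Moreover,
$$1+\chi^2(\mathbb P\|\bar P^n)=\prod_{i\ge2}(1-\lambda_i^2)^{-1/2}+o(1).$$

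The upper bounds rest on the following inequality, which needs no stochasticity assumption.

**Theorem 4.** If $A$ is any Hermitian $n\times n$ matrix with eigenvalues $1=\lambda_1\ge\dots\ge\lambda_n\ge0$, then
$$\operatorname{per}A\le\frac{n!}{n^n}\prod_{i\ge2}(1-\lambda_i^2)^{-C}.$$

The upper bound in Theorem 2(a) already follows from [HN2]. So do the upper bounds in Theorem 1 when $S$, respectively $k^2S/n^2$, is below a small constant. The new results are the lower bounds, the matching upper bounds over the whole range, the resulting characterizations, and Theorems 3 and 4 in the stated generality. The tests considered may depend on the alternative, and we do not optimize constants.

## 3. Preliminaries

Let $p_i=\frac1n\,dP_i/d\bar P$, with versions chosen so that $p(x)=(p_i(x))_i$ is a probability vector for every $x$. Put $\phi=p-\mathbf 1/n$. Then
$$\int\phi\,d\bar P=0,\qquad n\int\phi\phi^\top d\bar P=B,\qquad\int\phi\,dP_j=Be_j.\tag{2}$$
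We have $0\preceq B\preceq I$, $B\mathbf 1=0$ and $B^2=A^2-J$. Since $A$, $A^2$ and $J$ are stochastic,
$$\|Bv\|_\infty\le1,\qquad\|B^2v\|_\infty\le1,\qquad|\langle Bv,\phi(x)\rangle|\le1\qquad(v\in[0,1]^n).\tag{3}$$

The likelihood ratio of $\mathbb P_k$ to $\bar P^k$ is
$$L_k(x)=\mathbb E_\sigma\prod_{a\le k}\big(1+n\phi_{\sigma(a)}(x_a)\big).$$
Write $L=L_n$. Expanding the product decomposes $L$ into terms indexed by subsets of $\{1,\dots,n\}$, and these terms are orthogonal in $L^2(\bar P^n)$. Let $L^{(\ell)}$ be the sum of the terms indexed by $\ell$-sets. Replacing $\phi$ by $\sqrt s\,\phi$, squaring and using (2) gives
$$\sum_\ell s^\ell\|L^{(\ell)}\|_2^2=\frac{n^n}{n!}\operatorname{per}(J+sB)\qquad(s\ge0).\tag{4}$$
The function $L_k$ consists of the terms indexed by subsets of $\{1,\dots,k\}$. Since $\binom k\ell/\binom n\ell\le(k/n)^\ell$,
$$\|L_k\|_2^2\le\frac{n^n}{n!}\operatorname{per}\big(J+\tfrac knB\big).\tag{5}$$
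Relations (4) and (5) are from [HN1, HN2].

**Lemma 5.** Every mixture $\mathbb M$ of i.i.d. laws satisfies $\mathbb E_{\mathbb M}L_k\le1$ and
$$D_{1/2}(\mathbb P_k\|\mathbb M)\ge\tfrac12D_{1/2}(\mathbb P_k\|\bar P^k).$$

*Proof.* The number $\mathbb E_{Q^k}L_k$ is the $k$th elementary symmetric mean of the nonnegative numbers $n\int p_i\,dQ$, whose average is 1. By Maclaurin's inequality it is at most 1. Then Cauchy–Schwarz gives
$$\rho(\mathbb P_k,\mathbb M)^2\le\mathbb E_{\mathbb P_k}L_k^{-1/2}\cdot\mathbb E_{\mathbb M}L_k^{1/2}\le\rho(\mathbb P_k,\bar P^k).\qquad\blacksquare$$

We will repeatedly use the Gibbs inequality
$$\mathbb E_RF\le D_1(R\|P)+\log\mathbb E_Pe^F.\tag{6}$$

## 4. Proof of Theorem 4

Write $u\sim CN(0,\Sigma)$ for a circularly symmetric complex Gaussian vector with $\mathbb Euu^*=\Sigma$.

The Maurey–Pisier inequality [P] states that $\mathbb Ee^{F-\mathbb EF}\le\mathbb E\exp(\frac{\pi^2}8|\nabla F|^2)$ for a smooth integrable function $F$ of a standard real Gaussian vector. For real-valued $F$ on $\mathbb C^n=\mathbb R^{2n}$, it implies
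$$\mathbb Ee^{F(u)-\mathbb EF(u)}\le\mathbb E\exp\big(\|\Sigma\|\,|\nabla F(u)|^2\big).\tag{7}$$

**Lemma 6.** There is a universal $\varepsilon_1>0$ with the following property. If $u\sim CN(0,\Sigma)$, $\|\Sigma\|\le\varepsilon_1$, $\Sigma w=0$ and $|w|^2=n$, then
$$\mathbb E\prod_i|w_i+u_i|^2\le\exp(C\operatorname{tr}\Sigma^2).$$

*Proof.* For scalars $w,u\in\mathbb C$, let
$$f_w(u)=\log|w+u|^2-|w|^2+1-2\operatorname{Re}(\bar wu).$$
Since $\log r\le r-1$,
$$f_w(u)\le|u|^2-(|w+u|-1)^2.\tag{8}$$
Put $q(u)=u^3/(1+|u|^2)$ and $v(u)=|u|^4/(1+|u|^2)$. We claim that for each $w$ there are $a,b,b'\in\mathbb C$, of modulus at most 6, such that
$$f_w(u)\le-\frac{|a|^2}{36}+\operatorname{Re}\big(au+bu^2+b'q(u)\big)+Kv(u)\quad\text{for all }u,\tag{9}$$
with a universal $K\ge1$.

For $|u|>1/4$, (9) holds for any such coefficients, by (8) and because $1,|u|,|u|^2,|q(u)|$ are all $O(v(u))$. For $|u|\le1/4$ there are two cases.

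* If $|w|\notin[\frac12,2]$, then (8) gives $f_w(u)\le0$. Take $a=b=b'=0$.
* If $|w|\in[\frac12,2]$, take $a=2(1/w-\bar w)$, $b=-1/w^2$ and $b'=2/(3w^3)$. Expanding $\log(1+u/w)$ gives
$$f_w(u)=f_w(0)+\operatorname{Re}\big(au+bu^2+b'q(u)\big)+O(|u|^4).$$
Also $f_w(0)\le-(|w|-1)^2\le-|a|^2/36$.

This proves (9).

Now return to vectors. The hypotheses give $\sum_i\bar w_iu_i=0$ almost surely, so $\prod_i|w_i+u_i|^2=\exp\sum_if_{w_i}(u_i)$. Apply (9), and then Hölder's inequality with four equal exponents. We bound the four factors, taking $\varepsilon_1$ small.

*Linear term.* We have
$$\Big(\mathbb Ee^{4\operatorname{Re}\sum a_iu_i}\Big)^{1/4}\le e^{\|\Sigma\|\sum|a_i|^2}.$$
The terms $-|a_i|^2/36$ cancel this.

*Quadratic term.* Write $\sum b_iu_i^2=g^\top Ng$, where $g\sim CN(0,I)$ and $N=(\Sigma^{1/2})^\top\operatorname{diag}(b)\Sigma^{1/2}$. The singular values $s_j$ of $N$ satisfy $s_j\le6\|\Sigma\|$ and $\sum s_j^2\le36\operatorname{tr}\Sigma^2$. By Takagi's factorization, $g^\top Ng$ has the law of $\sum s_jg_j^2$. Hence
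$$\mathbb Ee^{4\operatorname{Re}g^\top Ng}=\prod_j(1-16s_j^2)^{-1/2}\le e^{C\operatorname{tr}\Sigma^2}.$$

*Quartic term.* Let $V=\sum v(u_i)$. Then $V\le|u|^2$, $|\nabla V|^2\le16V$, and $\mathbb EV\le2\sum\Sigma_{ii}^2\le2\operatorname{tr}\Sigma^2$. Take $s=4K$ and $32s\varepsilon_1\le1$. Then $\mathbb Ee^{sV}$ is finite, and (7) gives
$$\mathbb Ee^{sV}\le e^{s\mathbb EV}\,\mathbb Ee^{sV/2}\le e^{s\mathbb EV}(\mathbb Ee^{sV})^{1/2}.$$
Thus $\mathbb Ee^{sV}\le e^{4s\operatorname{tr}\Sigma^2}$.

*Cubic term.* The function $F=4\operatorname{Re}\sum b_i'q(u_i)$ is odd, so it has mean zero. It satisfies $|\nabla F|^2\le CV$. By (7), $\mathbb Ee^F\le\mathbb Ee^{V}\le e^{C\operatorname{tr}\Sigma^2}$. $\blacksquare$

*Proof of Theorem 4.* Assume $\lambda_2<1$, since otherwise there is nothing to prove. As in [HN1], we start from Wick's formula $\operatorname{per}A=\mathbb E\prod|z_i|^2$, where $z\sim CN(0,A)$.

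Let $\lambda_1,\dots,\lambda_d$ be the eigenvalues exceeding $\varepsilon_0=\varepsilon_1/e^2$. Write $z=w+u$, where $w$ is the component in their eigenspaces, and put $\tau=\sum_{i>d}\lambda_i^2$. Write $w=\sqrt r\,\hat w$ with $|\hat w|^2=n$.

Homogeneous polynomials in $u$ of different degrees are orthogonal, so
$$\mathbb E_u\prod_i|w_i+u_i|^2=\sum_{\ell=0}^na_\ell\,r^{n-\ell},\qquad a_\ell=a_\ell(\hat w)\ge0.$$
Lemma 6, applied to $\hat w$ and $\sqrt x\,u$, gives
$$g(x):=\sum_\ell a_\ell x^\ell\le e^{C\tau}\qquad(0\le x\le e^2).$$

Suppose $d=1$. Then $nr$ is standard exponential and independent of $\hat w$. With $(n)_\ell=n!/(n-\ell)!$, we get $\mathbb Er^{n-\ell}=\frac{n!}{n^n}\frac{n^\ell}{(n)_\ell}$. The ratio $n^\ell/(n)_\ell$ equals 1 for $\ell\le1$, and is at most $e^\ell\le e^{2\ell-2}$ for $\ell\ge2$. Therefore
$$\frac{n^n}{n!}\operatorname{per}A\le\mathbb E\big[(1-e^{-2})g(0)+e^{-2}g(e^2)\big]\le e^{C\tau}.$$

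Suppose $d\ge2$. Replacing $r$ by $\max(r,1/e)$ shows that $\sum a_\ell r^{n-\ell}\le(r^n+e^{-n})e^{C\tau}$. We have $e^{-n}\le n!/n^n$. Since $nr$ is a sum of independent exponentials with means $\lambda_1,\dots,\lambda_d$,
$$\mathbb E(nr)^n=n!\sum_{k_1+\dots+k_d=n}\lambda_1^{k_1}\cdots\lambda_d^{k_d}\le n!\prod_{i=2}^d\frac1{1-\lambda_i}.$$
Hence
$$\frac{n^n}{n!}\operatorname{per}A\le e^{C\tau}\prod_{i=2}^d\frac4{1-\lambda_i^2}.$$

In both cases the theorem follows, because $e^{\tau}\le\prod_{i>d}(1-\lambda_i^2)^{-1}$, and $4\le(1-\lambda_i^2)^{-2/\varepsilon_0^2}$ for $2\le i\le d$. $\blacksquare$

## 5. The upper bounds in Theorem 1

For $k\le n/2$, (5) and Theorem 4 give $D_2(\mathbb P_k\|\bar P^k)\le Ck^2S/n^2$.

For $k=n$, we first move the eigenvalues away from 1 by mixing the $P_i$ slightly. The Lagrange multipliers of the program defining $\Psi$ determine how much to mix.

**Duality.** The constraints $G_{ii}\le1$ hold strictly at $G=0$. So there is $\Gamma=\operatorname{diag}(\gamma_i)\succeq0$ such that the optimal $G$ maximizes
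$$\log\det(I+G)-\operatorname{tr}[(I-B+\Gamma)G]+\operatorname{tr}\Gamma$$
over all $G\succeq0$, with value $\Psi$, and such that $\gamma_i>0$ implies $G_{ii}=1$.

Let $\mu_1\ge\mu_2\ge\cdots$ be the eigenvalues of $B-\Gamma$. Finiteness of the maximum forces $\mu_1<1$. By Hadamard's inequality, the unique maximizer is diagonal in an eigenbasis of $B-\Gamma$, with entries $\mu_j^+/(1-\mu_j)$. Thus
$$\Psi=\operatorname{tr}\Gamma+\sum_j\psi(\mu_j^+),\qquad G\preceq(I-B+\Gamma)^{-1}.\tag{10}$$
Since $I-B+\Gamma\succeq\gamma_ie_ie_i^\top$, we get $\gamma_iG_{ii}\le1$. Hence every $\gamma_i\le1$.

**Mixing.** Define a symmetric matrix $N$ by
$$\langle v,Nv\rangle=\frac1{4n}\sum_{i,j}\gamma_i(v_i-v_j)^2.$$
For $v\perp\mathbf 1$ this equals $\frac14\langle v,\Gamma v\rangle+\frac{\operatorname{tr}\Gamma}{4n}|v|^2$. So $0\preceq N\preceq I/2$. Also $\operatorname{tr}N\le\frac12\operatorname{tr}\Gamma$. The matrix $M=I-N$ is therefore doubly stochastic, and
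$$\prod_iM_{ii}\ge e^{-2\operatorname{tr}N}\ge e^{-\operatorname{tr}\Gamma}.$$

The laws $P_i'=\sum_jM_{ij}P_j$ have average $\bar P$ and centered overlap matrix $B'=MBM$. Since $P_i'\ge M_{ii}P_i$, their likelihood ratio $L'$ satisfies $L\le e^{\operatorname{tr}\Gamma}L'$.

Let $\lambda_1'\ge\dots\ge\lambda'_{n-1}$ be the eigenvalues of $B'$ on $\mathbf 1^\perp$. They satisfy $\sum\lambda_j'^2\le S$, and they are the max–min values of $\langle v,Bv\rangle/|M^{-1}v|^2$ on $\mathbf 1^\perp$.

For a unit vector $v\perp\mathbf 1$, put $b=\langle v,Bv\rangle$ and $t=\langle v,\Gamma v\rangle\le1$. Since $M^{-2}\succeq I+2N$,
$$1-\frac b{|M^{-1}v|^2}\ge1-\frac b{1+t/2}\ge\frac{1-b+t}3.$$
By the Courant–Fischer theorem, $1-\lambda_j'\ge(1-\mu_j)/3$.

At most $4S$ of the $\lambda_j'$ exceed $\frac12$. For these, $-\log(1-\lambda_j'^2)\le\log3+1+\psi(\mu_j^+)$. For the others, $-\log(1-\lambda_j'^2)\le\frac43\lambda_j'^2$. Theorem 4, together with (4), (10) and (1), now gives
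$$D_2(\mathbb P\|\bar P^n)\le2\operatorname{tr}\Gamma+C\Big(10S+\sum_j\psi(\mu_j^+)\Big)\le C'\Psi.$$

## 6. The lower bound in terms of $S$

**Proposition 7.** For $2\le k\le n$, we have $D_{1/2}(\mathbb P_k\|\bar P^k)\ge c\,k^2S/n^2$.

Generate $\mathbb P$ by drawing a uniform permutation $I_1,\dots,I_n$ of the labels, and then $X_a\sim P_{I_a}$ independently. Let $\xi_a$ be the indicator vector of $\{I_1,\dots,I_a\}$, and let $y_a=B\xi_a$.

**Lemma 8.** If $1\le m\le1+n/12$, then $\mathbb Ee^{-|y_m|^2/8}\le e^{-mS/(20n)}$.

*Proof.* Let $\beta_i=|Be_i|^2\le1$ and $Z_a=\sum_i(1-\xi_{a,i})\beta_i$. Define
$$F_a=s_a|y_a|^2+r_aZ_a,\qquad s_a=\frac18-\frac{m-a}{2n},\qquad r_a=\frac{m-a}{20n}.$$
Then $F_0=mS/(20n)$ and $F_m=|y_m|^2/8$. It suffices to show that $e^{-F_a}$ is a supermartingale.

Fix $a<m$. Put $s=s_{a+1}\in[\frac1{12},\frac18]$, $r=r_{a+1}\le\frac1{240}$ and $z=By_a$. If $I_{a+1}=i$, then
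$$F_{a+1}=s|y_a|^2+rZ_a+x_i,\qquad x_i=2sz_i+(s-r)\beta_i.$$
By (3), $x_i\ge-\frac14$, so $e^{-x_i}\le1-x_i+x_i^2$.

Summing over the unused labels, we have $\sum z_i=-|y_a|^2$, $\sum z_i^2\le|y_a|^2$ and $\sum\beta_i^2\le Z_a$. Using $x_i^2\le8s^2z_i^2+2(s-r)^2\beta_i^2$, the average of $-x_i+x_i^2$ over the unused labels is at most
$$\frac{3s|y_a|^2-\frac34(s-r)Z_a}{n-a}\le\frac{|y_a|^2}{2n}-\frac{Z_a}{20n}.$$
The last step uses $n-a\ge11n/12$. Thus $\mathbb E[e^{-F_{a+1}}\mid I_1,\dots,I_a]\le e^{-F_a}$. $\blacksquare$

*Proof of Proposition 7.* Put $\Delta=D_{1/2}(\mathbb P_k\|\bar P^k)$. Let $R$ be the probability measure with density proportional to $\sqrt{L_k}$ with respect to $\bar P^k$. Direct calculation gives the standard identity
$$D_1(R\|\mathbb P_k)+D_1(R\|\bar P^k)=\Delta.\tag{11}$$
We show that $R$ cannot be close to both laws. Let $m=\lceil k/12\rceil$, so that $m\le k/2$. For $1\le a\le m$, define
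$$\pi_a=\mathbb E_{\mathbb P}[\xi_a\mid X_1,\dots,X_a],\qquad U_a=\sum_{b\le a}\phi(X_b),\qquad g_a=\mathbb E_R\langle\pi_a,B\pi_a\rangle.$$

*Step 1: an upper bound on $\sum g_a$.* Under $\mathbb P$, the conditional law of $X_{a+1}$ given the past is $\sum_i\frac{1-\pi_{a,i}}{n-a}P_i$. Its $\bar P$-density is
$$1-\frac n{n-a}\langle\pi_a,\phi\rangle\in[0,2].$$
For $f\in[0,2]$ we have $(\sqrt f-1)^2\ge(f-1)^2/6$. By (2), the squared Hellinger distance from this conditional law to $\bar P$ is therefore at least $\langle\pi_a,B\pi_a\rangle/(6n)$.

Apply the chain rule to both terms in (11). Then use $H^2\le D_1$ and the triangle inequality for $H$. The $R$-expectations of these squared distances sum to at most $2\Delta$, so
$$\sum_{a\le m}g_a\le12n\Delta.\tag{12}$$

*Step 2: a lower bound on $\mathbb E_R\langle B\pi_a,U_a\rangle$.* Condition on the labels and put $f=\langle y_a,\phi\rangle$, so $|f|\le1$. Using $e^{-f/2}\le1-f/2+f^2/4$ and (2),
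$$\log\mathbb E\big[e^{-\langle y_a,U_a\rangle/2}\mid I\big]\le-\tfrac12\langle\xi_a,By_a\rangle+\tfrac14\langle y_a,By_a\rangle\le-\tfrac14|y_a|^2.$$
Lemma 8, and Jensen's inequality conditionally on $X_1,\dots,X_a$, give
$$\mathbb E_{\mathbb P}e^{-\langle B\pi_a,U_a\rangle/2}\le e^{-aS/(20n)}.$$
By (6) and (11),
$$\mathbb E_R\langle B\pi_a,U_a\rangle\ge\frac{aS}{10n}-2\Delta.\tag{13}$$

*Step 3: an upper bound on the same quantity.* Let $f_b$ be the conditional $\bar P$-density of $X_b$ given the past, under $R$. Put $h_b=\int(\sqrt{f_b}-1)^2d\bar P$. The chain rule gives $\sum_b\mathbb E_Rh_b\le\Delta$.

Call $b$ *bad* if $f_b(X_b)>4$. Since $f\le4(\sqrt f-1)^2$ for $f>4$, the expected number of bad indices is at most $4\Delta$. The function $\tilde f_b=f_b1_{\{f_b\le4\}}$ satisfies $\int(\tilde f_b-1)^2d\bar P\le9h_b$.

Let $V_a$ be the sum of $B^{1/2}\phi(X_b)$ over those $b\le a$ that are not bad. By (2), its $b$th increment has conditional second moment at most $4S/n$. The conditional mean of that increment is $\int B^{1/2}\phi\,(\tilde f_b-1)\,d\bar P$, whose squared norm is at most $9h_b/n$. Splitting $V_a$ into its martingale part and its drift gives
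$$(\mathbb E_R|V_a|^2)^{1/2}\le\sqrt{a/n}\,\big(2\sqrt S+3\sqrt\Delta\big).$$
By (3), each bad index contributes at most 1 to $\langle B\pi_a,U_a\rangle$. The other indices contribute $\langle B^{1/2}\pi_a,V_a\rangle$. Therefore
$$\mathbb E_R\langle B\pi_a,U_a\rangle\le4\Delta+\sqrt{ag_a/n}\,\big(2\sqrt S+3\sqrt\Delta\big).\tag{14}$$

*Step 4: conclusion.* Combine (13) and (14), sum over $a\le m$, and use (12) with Cauchy–Schwarz. With $N=m(m+1)/2$,
$$\frac{NS}{10n}\le6m\Delta+\sqrt{12N\Delta}\,\big(2\sqrt S+3\sqrt\Delta\big).$$
Since $m\le\sqrt{2N}$, this gives $\sqrt N\,S/(10n)\le19\Delta+7\sqrt{\Delta S}$. So either $\Delta\ge S$ or $\Delta\ge NS/(260n)^2$. Finally, $N\ge k^2/288$. $\blacksquare$

Together with Lemma 5, this completes the part of Theorem 1 concerning $\mathbb P_k$.

## 7. The lower bound in terms of $\Psi$

We use Ball's form [B] of the Brascamp–Lieb inequality. Suppose that unit vectors $u_j\in\mathbb R^d$ and weights $c_j>0$ satisfy $\sum c_ju_ju_j^\top=I$. Then, for nonnegative integrable functions $f_j$,
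$$\int_{\mathbb R^d}\prod_jf_j(\langle u_j,x\rangle)^{c_j}\,dx\le\prod_j\Big(\int_{\mathbb R} f_j\Big)^{c_j}.$$
The idea of combining it with Fourier inversion to bound small-ball probabilities comes from [B, RV].

**Lemma 9.** Let $W$ be a sum of $n$ i.i.d. vectors of norm at most 1 in $\mathbb R^d$, and let $\Sigma=\operatorname{Cov}W$. Then
$$\sup_w\mathbb Ee^{-|W-w|^2/2}\le C^d\det(I+\Sigma)^{-1/2}.$$

*Proof.* Projecting onto the eigenspaces of $\Sigma$ with eigenvalue at least 1 can only increase the left side. So it suffices to prove the bound $C^d(\det\Sigma)^{-1/2}$ for invertible $\Sigma$. By approximation, we may assume that the summands take finitely many values.

Let $Y,Y'$ be two independent summands. Let $y_j$ be the nonzero values of $Y-Y'$, and put $\nu_j=\frac n2\Pr(Y-Y'=y_j)$. Then
$$\sum_j\nu_jy_jy_j^\top=\Sigma,\qquad\big|\mathbb Ee^{i\langle t,W\rangle}\big|\le\exp\Big(-\sum_j\nu_j\big(1-\cos\langle t,y_j\rangle\big)\Big).$$
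Set $r_j=|\Sigma^{-1/2}y_j|$, $u_j=\Sigma^{-1/2}y_j/r_j$ and $c_j=\nu_jr_j^2$. Then $\sum c_ju_ju_j^\top=I$ and $\sum c_j=d$. The matrix $T=\sum c_jy_jy_j^\top$ has trace at most $4d$, so $\det(I+T)^{1/2}\le e^{2d}$. Also,
$$e^{-|z|^2/2}\le e^{-\langle z,(I+T)^{-1}z\rangle/2}=\frac{\det(I+T)^{1/2}}{(2\pi)^{d/2}}\int e^{i\langle t,z\rangle-\langle t,(I+T)t\rangle/2}\,dt.$$
Put $z=W-w$, take expectations, and substitute $x=\Sigma^{1/2}t$. This gives
$$\mathbb Ee^{-|W-w|^2/2}\le\frac{e^{2d}}{\sqrt{\det\Sigma}}\int\prod_jf_j(\langle u_j,x\rangle)^{c_j}dx,\qquad f_j(s)=\exp\Big(-\frac{1-\cos r_js}{r_j^2}-\frac{r_j^2s^2}2\Big).$$
On the interval $|\theta-2\pi l|\le\pi$, we have $1-\cos\theta\ge2(\theta-2\pi l)^2/\pi^2$ and $|\theta|\ge\pi|l|$. Hence
$$\int f_j\le\pi\sqrt{\pi/2}\,\sum_{l\in\mathbb Z}e^{-\pi^2l^2/2}\le5.$$
The Brascamp–Lieb inequality finishes the proof. $\blacksquare$

*Completion of the proof of Theorem 1.* Take $\Delta$ and $R$ as in (11), with $k=n$. By Lemma 5 it suffices to show $\Psi\le C\Delta$. Proposition 7 already gives $S\le C\Delta$.

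*Step 1: reducing the rank.* Write the optimizer as $\sum_jt_jv_jv_j^\top$ with orthonormal $v_j$, and put $b_j=\langle v_j,Bv_j\rangle$. Then
$$\Psi=\sum_j\big[\log(1+t_j)-t_j(1-b_j)\big],\qquad\sum_jb_j^2\le S.$$
Decreasing $t_j$ preserves feasibility. So $t_j>0$ implies $1/(1+t_j)\ge1-b_j$, and hence $t_j(1-b_j)\le1$. A term with $b_j\le\frac12$ contributes at most $\psi(b_j)\le b_j^2$.

Keep only the terms with $b_j>\frac12$. This gives a feasible matrix $G$, supported on a subspace of dimension $d\le4S$, with objective value at least $\Psi-S$ and with $\operatorname{tr}[(I-B)G]\le d$.

Put $\Sigma=G^{1/2}BG^{1/2}\preceq G$. By concavity, $\log\det(I+G)\le\log\det(I+\Sigma)+\operatorname{tr}(G-\Sigma)$. Consequently
$$\Psi\le S+\log\det(I+\Sigma).\tag{15}$$

*Step 2: a statistic that is spread out under $\bar P^n$.* Let $y(x)=G^{1/2}p(x)$. The constraints $G_{ii}\le1$ give $|y|\le1$. Put
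$$W=\sum_jy(X_j),\qquad\mathbb P^\circ=\bigotimes_jP_j,\qquad F(w)=\mathbb E_{\mathbb P^\circ}e^{-|w-W|^2/2}.$$
Under $\bar P^n$, the covariance of $W$ is $\Sigma$. Lemma 9, (6) and (11) give
$$\mathbb E_R\log F(W)\le\Delta+Cd-\tfrac12\log\det(I+\Sigma).\tag{16}$$

*Step 3: a matching lower bound.* Let $R^\circ$ have density proportional to $L^{-1/2}$ with respect to $\mathbb P^\circ$. Symmetric statistics have the same law under $R^\circ$ as under $R$. In particular, $D_1(R^\circ\|\mathbb P^\circ)=D_1(R\|\mathbb P)\le\Delta$.

Put $Z=\sum_j|y(X_j)-\int y\,dP_j|^2$. By (2),
$$\mathbb E_{\mathbb P^\circ}Z=\operatorname{tr}[(B-B^2)G]\le\operatorname{tr}[(I-B)G]\le d.$$
Under $\mathbb P^\circ$, the summands of $Z$ are independent and lie in $[0,4]$. So $\mathbb E_{\mathbb P^\circ}e^{Z/4}\le e^{d/2}$, and (6) gives $\mathbb E_{R^\circ}Z\le4\Delta+2d$.

We now use a decoupled tangent sequence [dG]. Let $X\sim R^\circ$, and let $R_j$ be the conditional law of $X_j$ given $X_1,\dots,X_{j-1}$. Given $X$, draw $X'\sim\bigotimes_jR_j$, and put $W'=\sum_jy(X_j')$. Applying (6) conditionally on $X$,
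$$-\log F(W)\le\tfrac12\mathbb E\big[|W-W'|^2\mid X\big]+\sum_jD_1(R_j\|P_j).$$
By the chain rule, the last sum has expectation at most $\Delta$.

Given the earlier pairs, $X_j$ and $X_j'$ are i.i.d. So the vectors $y(X_j)-y(X_j')$ are martingale differences, and $\mathbb E|W-W'|^2\le2\,\mathbb E_{R^\circ}Z$. Therefore
$$-\mathbb E_R\log F(W)\le5\Delta+2d.\tag{17}$$

Combining (15)–(17) with $d\le4S\le C\Delta$ gives $\Psi\le C\Delta$. $\blacksquare$

## 8. Proof of Theorem 2

Let $g$ be a function bounded away from $0$ and $\infty$. Cauchy–Schwarz and the arithmetic–geometric mean inequality give
$$\rho(\mathbb P,Q^n)^2\le\mathbb E_{\mathbb P}\prod_ag(X_a)\cdot\mathbb E_{Q^n}\prod_ag(X_a)^{-1}\le\Big(\int g\,d\bar P\int g^{-1}dQ\Big)^n.$$
Take $g$ to be $\sqrt{dQ/d\bar P}$ truncated to $[1/N,N]$, and let $N\to\infty$. This gives $\rho(\mathbb P,Q^n)\le\rho(\bar P,Q)^n\le e^{-h/2}$. Together with Theorem 1,
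$$\rho(\mathbb P,Q^n)\le e^{-c(h+\Psi)}.\tag{18}$$

**(a)** The lower bound follows from (18) and (1). For the upper bound we may assume $S\le\frac14$. Then $\Psi\le S$ by (1), so
$$H^2(\mathbb P,Q^n)\le2H^2(\mathbb P,\bar P^n)+2H^2(\bar P^n,Q^n)\le CS+2h.$$
The largest value of power minus size is the total variation distance, which tends to zero exactly when $H$ does.

**(b)** If $h+\Psi\to\infty$, consistency follows from (18). If $\omega\to0$, reject when some observation falls in a nearly optimal set $E$. Passing to subsequences proves sufficiency.

Conversely, suppose that $h+\Psi+1/\omega\le M$ along a subsequence. Fix $K\ge4$ with $(\sqrt K-1)^2\ge2M^2$, and let $E=\{d\bar P>K\,dQ\}$. The bound $h\le M$ gives
$$nQ(E)\le\frac1{2M},\qquad\sum_iP_i(E)\le4M,\qquad\int_{E^c}\Big(\frac{d\bar P}{dQ}\Big)^2dQ\le1+\frac{(\sqrt K+1)^2M}n.$$
Since $\omega\ge1/M$, we have $P_i(E^c)\ge1/(2M)$ for every $i$. Let $\Omega$ be the event that no observation lies in $E$. Then
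$$\mathbb P(\Omega)=\prod_i\big(1-P_i(E)\big)\ge e^{-8M^2}.$$

Suppose that tests $T$ satisfy $\mathbb E_{Q^n}T\to0$. By Cauchy–Schwarz and the integral bound above, $\mathbb E_{\bar P^n}[T1_\Omega]\to0$. Theorem 1 shows that $\|L\|_2$ is bounded, so $\mathbb E_{\mathbb P}[T1_\Omega]\to0$. The power is therefore at most $1-e^{-8M^2}+o(1)$.

**(c)** Take
$$T=\frac{\alpha L}{\alpha L+1-\alpha}.$$
This is an increasing concave function of $L$. By Lemma 5 and Jensen's inequality, it has level $\alpha$ under every i.i.d. law. Since $\alpha L+1-\alpha\ge L^\alpha$,
$$\mathbb E_{\mathbb P}(1-T)\le(1-\alpha)\big(\mathbb E_{\mathbb P}L^{-1/2}\big)^{2\alpha}=(1-\alpha)e^{-\alpha D_{1/2}(\mathbb P\|\bar P^n)}.$$
Conversely, any level-$\alpha$ test $T$ satisfies
$$\mathbb E_{\mathbb P}T\le\alpha+\mathbb E_{\bar P^n}[T(L-1)]\le\alpha+\sqrt{\alpha\,\chi^2(\mathbb P\|\bar P^n)}.$$
Theorem 1 completes the proof. $\blacksquare$

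## 9. Proof of Theorem 3

We compare symmetric statistics with multiple Wiener integrals, as in [DM]. For permanents built from a fixed kernel, this method appears in [HLP]. Theorem 4 supplies the uniform tail bound needed for triangular arrays.

Work under $\bar P^n$, and put $\nu=n\bar P$. After a change on a null set, $\eta:=\sup_x\max_ip_i(x)\to0$. Then $|\phi|^2\le\eta$ and $|B_{ij}|\le\eta$. For $r\ge1$, let $K_r(x,y)=\langle\phi(x),B^{r-1}\phi(y)\rangle$. By (2),
$$|K_r|\le\eta,\qquad\int K_r(x,y)^2\,d\nu(y)\le\eta,\qquad\iint K_r^2\,d\nu\,d\nu\le S.\tag{19}$$

Let $f$ be a function of $\ell$ variables with mean zero in each. Let $U(f)$ be the sum of $f(X_{a_1},\dots,X_{a_\ell})$ over distinct indices. Then $\mathbb EU(f)^2\le\ell!\,\|f\|_{L^2(\nu^\ell)}^2$. Let $\mathcal I(f)$ be the multiple Wiener–Itô integral of $f$ with control measure $\nu$.

*Step 1: the components of $L$.* We have
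$$L^{(\ell)}=\frac{n^\ell}{\ell!\,(n)_\ell}\,U\Big(\sum_{i_1,\dots,i_\ell\text{ distinct}}\phi_{i_1}\otimes\dots\otimes\phi_{i_\ell}\Big).$$
Remove the distinctness condition by Möbius inversion over set partitions. A block of size $j$ contributes the factor $\sum_i\phi_i^{\otimes j}$. This vanishes for $j=1$. For $j\ge2$, its squared norm is $\sum_{i,i'}B_{ii'}^j\le\eta^{j-2}S$.

So only partitions into pairs survive, and each pair has Möbius weight $-1$. For fixed $j$, in $L^2$,
$$L^{(2j)}=\frac{(-1/2)^j}{j!}U(K_1^{\otimes j})+o(1),\qquad L^{(2j+1)}=o(1).\tag{20}$$

*Step 2: comparison of moments.* We claim that each fixed mixed moment of the variables $U(K_r)$ and $U(K_1^{\otimes j})$ changes by $o(1)$ when $U$ is replaced by $\mathcal I$.

Expand the moment according to which sample indices coincide. Each pattern is a loopless multigraph, on $v$ vertices say, whose edges carry kernels $K_r$. It contributes
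$$(n)_v\,n^{-v}\int\prod_eK_e\,d\nu^v.$$
The contribution is zero if some vertex has degree 1.

Otherwise, integrate out the vertices in order of nondecreasing degree. At each vertex, apply Hölder's inequality with all exponents equal to its degree. An edge whose ends have degrees $d\le d'$ then contributes the factor
$$\Big[\int\Big(\int|K_e(x,y)|^d\,d\nu(y)\Big)^{d'/d}d\nu(x)\Big]^{1/d'}\le\big(\eta^{\,d'-d'/d-1}S\big)^{1/d'},$$
by (19). This factor is bounded, and it tends to zero if $d'\ge3$.

Thus only patterns with all degrees equal to 2 survive. The sum of their integrals is exactly the diagram formula [J] for the corresponding Gaussian moment. This proves the claim.

*Step 3: the Gaussian likelihood ratio.* Diagonalizing the kernels gives $\mathcal I(K_r)=\sum_{i\ge2}\lambda_i^r(Z_i^2-1)$, with independent standard normal $Z_i$. For $s\lambda_2<1$, put
$$\Lambda(s)=\prod_{i\ge2}(1-s\lambda_i)^{-1/2}\exp\Big(-\frac{s\lambda_iZ_i^2}{2(1-s\lambda_i)}\Big).$$
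This has the null distribution of the likelihood ratio of $N(0,I-sB)$ to $N(0,I)$, and $\mathbb E\Lambda(s)^2=\prod_{i\ge2}(1-s^2\lambda_i^2)^{-1/2}$. Its Hermite expansion and its logarithm are
$$\Lambda(s)=\sum_j\frac{(-s/2)^j}{j!}\mathcal I(K_1^{\otimes j}),\qquad\log\Lambda(s)=-\frac12\sum_{r\ge1}s^r\Big[\mathcal I(K_r)+\Big(1-\frac1r\Big)\operatorname{tr}B^r\Big].$$
Comparing coefficients shows that $\mathcal I(K_1^{\otimes j})$ is a polynomial in $\mathcal I(K_1),\dots,\mathcal I(K_j)$. Its coefficients are bounded, because $\operatorname{tr}B$ does not occur. Apply Step 2 to the square of the difference between the two sides. It shows that the same polynomial identity holds for $U$, up to $o(1)$ in $L^2$.

The variables $\mathcal I(K_r)$ have uniformly bounded exponential moments near the origin. Their subsequential joint limits are therefore determined by their moments. By Step 2, the variables $U(K_r)$ have the same joint limits. By (20), each fixed truncation of $L$ then has the same subsequential limit laws and second moments as the corresponding truncation of $\Lambda(1)$.

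*Step 4: the tails.* Fix $s>1$ with $s\sup_n\lambda_2<1$. Theorem 4 applies to $J+sB$, even though this matrix may have negative entries. By (4),
$$\sum_{\ell>N}\|L^{(\ell)}\|_2^2=O(s^{-N})$$
uniformly in $n$. The formula for $\mathbb E\Lambda(s)^2$ gives the same bound for $\Lambda(1)$.

Hence $\mathbb EL^2-\mathbb E\Lambda(1)^2\to0$, and $\mathbb Eg(L)-\mathbb Eg(\Lambda(1))\to0$ for every bounded Lipschitz $g$. The statement about power follows from the Neyman–Pearson formula
$$\beta=\min_{0\le u\le1/\alpha}\big\{1+u\alpha-\mathbb E\min(L,u)\big\}.\qquad\blacksquare$$

## 10. Two examples

**Randomized response.** On an alphabet of size $d$, let $P_i=(1-\varepsilon)\mathrm{Unif}+\varepsilon\delta_{x_i}$, where each letter occurs $n/d$ times among the $x_i$. Then $\bar P$ is uniform, and $B$ has the eigenvalue $\varepsilon^2$ with multiplicity $d-1$. So $S=(d-1)\varepsilon^4$.

Let $d\to\infty$. Invariant tests of the uniform i.i.d. law are asymptotically powerless exactly when $d\varepsilon^4\to0$. A consistent one exists exactly when $d\varepsilon^4\to\infty$. If $d\varepsilon^4\to s\in(0,\infty)$, Theorem 3 gives the limiting optimal power
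$$\Phi\big(\sqrt{s/2}-z_\alpha\big),$$
where $\Phi$ is the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$. The upper bounds quoted in Section 1 diverge here once $s>(8e^2)^{-2}$.

**Lockhart's exponential families.** Let $P_i=P_{m_i}$ in a one-parameter exponential family with natural parameter space $\mathbb R$. Suppose the $m_i$ lie in a fixed compact interval, and let $Q=P_{\bar m}$. Assume $\delta:=\|m-\bar m\|=O(n^{1/4})$. Write $\ell_i=dP_i/dQ$ and $\bar\ell=d\bar P/dQ$.

The geometric mean of the $\ell_i$ does not depend on $x$, and is bounded below. So $\bar\ell$ is bounded below, and
$$\sqrt S\le\operatorname{tr}B=\frac1n\sum_i\int\frac{(\ell_i-\bar\ell)^2}{\bar\ell}\,dQ=O(\delta^2/n)\to0.$$
Thus $\mathbb P$ may be replaced by $\bar P^n$. For this step the trace bound of [HN1] suffices.

In the Taylor expansion of $\bar\ell$ about $\bar m$, the linear terms cancel. Hence $\|\bar\ell-1\|_{L^3(Q)}=O(\delta^2/n)$. Lyapunov's theorem, applied to the expansion of $\sum_a\log\bar\ell(X_a)$, shows that the best invariant test has power
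$$\Phi(\tau-z_\alpha)+o(1),\qquad\tau^2=n\chi^2(\bar P\|Q)=O(\delta^4/n).$$
For these families, this confirms the range $\delta=o(n^{1/4})$ suggested in [L], and gives the power at its boundary.

## References

[B] K. Ball, Volumes of sections of cubes and related problems, *Lecture Notes in Math.* 1376 (1989).

[C] D. M. Čibisov, On the tests of fit based on sample spacings, *Teor. Verojatnost. i Primenen.* 6 (1961).

[dG] V. de la Peña and E. Giné, *Decoupling*, Springer, 1999.

[DF] P. Diaconis and D. Freedman, Finite exchangeable sequences, *Ann. Probab.* 8 (1980).

[DM] E. B. Dynkin and A. Mandelbaum, Symmetric statistics, Poisson point processes, and multiple Wiener integrals, *Ann. Statist.* 11 (1983).

[HLP] Z. Harchaoui, L. Liu and S. Pal, Asymptotics of discrete Schrödinger bridges via chaos decomposition, *Bernoulli* 30 (2024).

[HN1] Y. Han and J. Niles-Weed, Approximate independence of permutation mixtures, arXiv:2408.09341.

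[HN2] Y. Han and J. Niles-Weed, Elementary symmetric polynomial inequalities for centered vectors and matrices, arXiv:2607.23836.

[J] S. Janson, *Gaussian Hilbert Spaces*, Cambridge University Press, 1997.

[L] R. A. Lockhart, Inefficient best invariant tests, arXiv:1608.05994.

[LH] Y. Liang and Y. Han, Sharp mean-field analysis of permutation mixtures and permutation-invariant decisions, arXiv:2509.12584.

[Li] E. Li, The Godsil–McKay asymptotic for Latin rectangles in the sublinear range of Erdős Problem 725, arXiv:2608.01671.

[M] P. McCullagh, An asymptotic approximation for the permanent of a doubly stochastic matrix, *J. Stat. Comput. Simul.* 84 (2014).

[P] G. Pisier, Probabilistic methods in the geometry of Banach spaces, *Lecture Notes in Math.* 1206 (1986).

[RV] M. Rudelson and R. Vershynin, Small ball probabilities for linear images of high-dimensional distributions, *Int. Math. Res. Not.* (2015).
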